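\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}

\title[Insensitivity under local graph replacement]{Insensitivity of Khovanov--Rozansky homology under local graph replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the map on Khovanov--Rozansky $\gl_N$ homology induced by a link cobordism is unchanged by any modification of the cobordism in a regular neighborhood of a graph that preserves the Euler characteristic and creates no closed components. This holds for every $N\ge2$, for the equivariant theory over $\Z$, and up to chain homotopy. It extends a theorem of Ren and Zhan \cite{RZ}, which concerns ordinary Khovanov homology and an annulus around a single curve. As a consequence, the map induced by a surface in $B^4$ without closed components is locally constant in the $C^0$ topology. The proof works directly with movies of link diagrams.
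\end{abstract}

\maketitle

\section{Introduction}
Many constructions of knotted surfaces alter a given surface only near a set of dimension at most one. Connected sum with a $2$-knot takes place near a point. The rim surgery of Fintushel and Stern \cite{FS} takes place near a curve on the surface, where it ties a knot into every arc transverse to the curve. Rim surgery can change the smooth isotopy class while preserving the topological one, and the change can be detected by Seiberg--Witten invariants \cite{FS} or by perturbed link Floer homology \cite{JMZ}.

Khovanov homology also detects exotic surfaces in $B^4$, by work of Hayden and Sundberg \cite{HS}, but it sees neither of these operations. For connected sums this goes back to Rasmussen \cite{Ras05} and Tanaka \cite{Tan}; see \cite[Theorem~2.5]{HS}. In a related direction, Gujral and Levine \cite{GL} showed that it does not see linking between the parts of a cobordism of split links. Recently, Ren and Zhan \cite[Theorem~1]{RZ} proved that the map on Khovanov homology induced by a surface in $B^4$ is unchanged by rim surgery, and more generally by any \textit{local annulus replacement}, in which the annulus $S^1\times B^1\subset S^1\times B^3$ around a curve is exchanged for another annulus with the same boundary. We extend their theorem from curves to arbitrary graphs, and from Khovanov homology to the equivariant Khovanov--Rozansky complexes of every rank.

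Write $C_N$ for the $GL_N$-equivariant $\gl_N$ link complex \cite{KR,RW,ETW}, defined over $R=\Z[e_1,\dots,e_N]$.

\begin{Thm}\label{thm:main}
Let $\Sigma\subset\RR^3\times[0,1]$ be a smooth oriented link cobordism from $L_0$ to $L_1$, and let $\Sigma'$ be obtained from $\Sigma$ by a local graph replacement of genus $h$. Then $h\ge0$, and the following hold for every $N\ge2$.
\begin{enumerate}[(1)]
\item If $h=0$, then the maps
\[
C_N(\Sigma),\,C_N(\Sigma')\colon C_N(L_0)\to C_N(L_1)
\]
are chain homotopic over $R$.
\item If the replacement involves only one component of $\Sigma$, then $C_N(\Sigma')$ is chain homotopic over $R$ to the map induced by $\Sigma$ with $h$ unknotted tori summed to that component.
\end{enumerate}
\end{Thm}

The operation is defined as follows. Choose a nonempty compact subsurface $S\subset\Int(\Sigma)$ without closed components. Enlarge its tubular neighborhood $S\times D^2$ by finitely many thin $4$-dimensional $1$-handles, attached along $S\times\partial D^2$ and embedded in the complement of $\Sigma$. The result $W$ satisfies $W\cap\Sigma=S$. It is a regular neighborhood of a graph, whose edges may lie on or off the surface. A \textit{local graph replacement} exchanges $S$ for any compact, oriented, properly embedded surface $S'\subset W$ that has no closed components and agrees with $S$ near $\partial W$. Its \textit{genus} is $h=(\chi(S)-\chi(S'))/2$.

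Local annulus replacements are the case in which $W=S\times D^2$ and both $S$ and $S'$ are annuli. Chain homotopies survive every base change from $R$, so Theorem~\ref{thm:main} applies to ordinary and deformed $\gl_N$ homology over any commutative ring. For $N=2$ these theories include the Khovanov, Lee and Bar-Natan homologies, up to mirroring and sign conventions \cite{BHPW}. Regarding a surface in $B^4$ as a cobordism from the empty link \cite{MWW22,MWW24}, we thus recover \cite[Theorem~1]{RZ}.

Theorem~\ref{thm:main} is stronger even for ordinary Khovanov homology: Example~\ref{ex:new} gives a local graph replacement of genus $0$ that cannot be achieved by any sequence of local annulus replacements and their inverses. On the other hand, graphs cannot be replaced by $2$-complexes, since the two surfaces in a Hayden--Sundberg pair differ only near their union.

Taking $S$ to be nearly all of $\Sigma$ gives the following stability property.

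\begin{Cor}\label{cor:C0}
Let $\Sigma,\Sigma'\subset B^4$ be smooth, oriented, properly embedded surfaces without closed components, with the same oriented boundary and the same Euler characteristic. If $\Sigma'$ lies in a tubular neighborhood of $\Sigma$, then they induce the same map on equivariant $\gl_N$ homology and on each of its specializations. In particular, these maps are locally constant in the $C^0$ topology on smooth proper embeddings of $\Sigma$ with fixed boundary values.
\end{Cor}

Indeed, after a small isotopy rel boundary the two surfaces agree near $S^3$, and Theorem~\ref{thm:main}(1) applies with $S$ the complement of a thin collar in $\Sigma$.

Exotic pairs of every genus $g\ge0$ with different maps on Khovanov homology are given in \cite[Theorem~1]{HS}. For every $g\ge1$, Hayden \cite[Theorem~A]{Hay} gives exotic pairs whose maps on Bar-Natan homology remain different after one internal stabilization. Together with Theorem~\ref{thm:main}, these examples strengthen \cite[Corollary~2]{RZ}.

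\begin{Cor}\label{cor:exotic}
In every genus $g\ge0$, some exotic pair of surfaces in $B^4$ cannot be connected by isotopies rel boundary, local graph replacements of genus $0$, and their inverses. If $g\ge1$, the pair can be chosen so that this remains true after each surface is internally stabilized once.
\end{Cor}

The two proofs in \cite{RZ} rest, respectively, on a computation of a skein lasagna module of $S^1\times B^3$ \cite{MaWW} and on the functoriality of Rozansky--Willis homology \cite{RSWWZ,Ren}. We know these inputs only for $N=2$.\footnote{The symmetric group action on cables, which the first proof in \cite{RZ} uses for rim surgery itself, does have a $\gl_N$ version for coherently oriented cables, due to Gorsky and Wedrich \cite{GW}.} Our proof, in Section~\ref{sec:proof}, uses neither. We view the movie of $\Sigma'$ as the movie of $\Sigma$ with small tangles traveling along the graph, and show that these tangles can only contribute a polynomial in dots. Three of the ideas come from earlier proofs of functoriality. Bar-Natan \cite[Section~8]{BN} used the invertibility of a crossing to control its endomorphisms. Morrison, Walker and Wedrich \cite[Section~3]{MWW22} filtered a movie by part of the homological grading to prove the sweep-around move. Blanchet \cite{Bla} and Ehrig, Tubbenhauer and Wedrich \cite{ETW} determined unknown scalars in a Lee-type deformation. Section~\ref{sec:example} compares graph replacements with annulus replacements, and Section~\ref{sec:generalization} treats other $4$-manifolds and colored homology.

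\section{Proof}\label{sec:proof}
Fix $N\ge2$ and write $C=C_N$. Set
\[
P(x)=x^N-e_1x^{N-1}+\dots+(-1)^Ne_N,\qquad A=R[x]/(P(x)),
\]
with $\deg x=2$ and $\deg e_i=2i$. The algebra $A$ is Frobenius over $R$. Its counit $\epsilon$ takes the coefficient of $x^{N-1}$, and the coproduct of $1$ is $\omega=(P(x)-P(y))/(x-y)\in A\otimes_RA$.

We use the foam model of \cite{ETW}, which is built on the Robert--Wagner evaluation \cite{RW}; for the integral version see also \cite[Section~2]{MWW24}. It assigns to an oriented tangle diagram $D$ a bounded complex $C(D)$ over a graded, additive, $R$-linear category of webs and foams. We suppress quantum grading shifts and write $\simeq$ for chain homotopy. We need the following standard properties.
\begin{enumerate}[(F1)]
\item A movie of a tangle cobordism induces a chain map of homological degree $0$, whose homotopy class depends only on the isotopy class of the cobordism rel boundary. The complexes and the maps are compatible with planar composition. The map of a link cobordism $\Sigma$ has quantum degree $(1-N)\chi(\Sigma)$.
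\item The complex of a crossing of either sign is a shifted cone of a foam, in one direction or the other, between the oriented smoothing and the web with a thick edge.
\item The endomorphism algebra of $m\ge0$ parallel strands is $A^{\otimes m}$, where $x$ acts by a dot. Adding a small circle to a diagram tensors its complex with $A$. Births and deaths act by the unit and by $\epsilon$, and the neck-cutting relation replaces a cylinder by two disks decorated with $\omega$.
\item Moving a dot along a strand through a crossing does not change the homotopy class of its action \cite[Section~5]{RoWe}.
\end{enumerate}

A \textit{decoration} of a surface $F$ is an element of $A(F):=A^{\otimes\pi_0(F)}$. An inclusion of surfaces induces a ring map on decorations. By (F4), a dot can be moved anywhere on its component, and in particular out of the way of any movie move. Hence a cobordism $F$ with a decoration $a$ induces a map $C(F;a)$ whose homotopy class is invariant under isotopy. Suppose that $F^+$ is obtained from $F$ by attaching a \textit{tube}, that is, by oriented surgery along an embedded $3$-dimensional $1$-handle. Isotope a piece of the tube to a standard cylinder, cut the neck, and retract the two halves, as in \cite{LZ}. This gives
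\begin{equation}\label{eq:tube}
C(F^+;a)\simeq C(F;a\omega),
\end{equation}
where the two factors of $\omega$ are placed at the feet of the tube. In particular, summing with an unknotted torus amounts to decorating with $P'(x)$.

We may assume that $L_0=\emptyset$. To see this, choose a $3$-ball $B$ such that $B\times[0,1]$ contains $\Sigma\cup W$, and isotope this thickened arc rel its ends into a zigzag with $W$ at the local minimum. Then $\Sigma$ and $\Sigma'$ become $\Xi\circ(\id_{L_0}\sqcup\widehat\Sigma)$ and $\Xi\circ(\id_{L_0}\sqcup\widehat\Sigma')$ for a common $\Xi$, where $\widehat\Sigma$ and $\widehat\Sigma'$ start at the empty link and are related by the same replacement. We take $\widehat\Sigma$ to be $\Sigma$ minus collars, so that it has the same components as $\Sigma$. By (F1), it suffices to treat $\widehat\Sigma$ and $\widehat\Sigma'$.\smallskip

\textbf{Step 1}: Diagrams with beads.

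A \textit{bead} is a bounded complex whose terms are either all finite direct sums of copies of an oriented arc, or all finite direct sums of copies of the empty web.

\begin{Lem}\label{lem:bead}
If $T$ is an oriented tangle diagram with two endpoints or none, then $C(T)$ is homotopy equivalent to a bead.
\end{Lem}
\begin{proof}
The complexes homotopy equivalent to beads with given endpoints form a class closed under shifts and cones. By (F3) it contains the crossingless diagrams. We induct on the number of crossings. At a crossing of $T$, let $T_+,T_-,T_0,T_\times$ be the diagrams with a positive crossing, a negative crossing, the oriented smoothing and a thick edge. By induction $C(T_0)$ lies in the class. By (F2), each of $C(T_+)$ and $C(T_-)$ then lies in the class if and only if $C(T_\times)$ does. So we may change the crossings of $T$ freely. After suitable changes, Reidemeister moves make $T$ crossingless.
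\end{proof}

Let $D$ be a tangle diagram. Choose disjoint small disks, each meeting $D$ in a single arc or not at all, and insert into them beads $M=(M_1,\dots,M_s)$ with the matching endpoints. Denote the planar composite by $D\langle M\rangle$. We say that a summand coming from terms $M_1^{j_1},\dots,M_s^{j_s}$ has \textit{weight} $j_1+\dots+j_s$. The differential is $d=d_0+d_1$, where $d_0$ comes from $C(D)$ and preserves the weight, and $d_1$ comes from the beads and raises it by $1$. We put the beads last in the Koszul sign rule. Then the part of weight $w$, with the differential $d_0$, is a direct sum of copies of $C(D)$ moved up by $w$ in homological degree.

Let $f\colon D\langle M\rangle\to D'\langle M'\rangle$ be a chain map of homological degree $0$, and write $f=\sum_kf_k$, where $f_k$ raises the weight by $k$. Call $f$ \textit{filtered} if $f_k=0$ for all $k<0$. In that case $f_0$ commutes with $d_0$, so it is a matrix of chain maps $C(D)\to C(D')$ of homological degree $0$. We call these the \textit{leading entries} of $f$.

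If $f$ and $g$ are filtered, so is $gf$, and $(gf)_0=g_0f_0$. A planar composite of filtered maps is also filtered. Its weight-preserving part preserves both the weight and the homological degree in each factor. Its leading entries are therefore, up to overall signs from reordering the beads, planar composites of leading entries.

Call a tangle diagram \textit{elementary} if it is empty, a single arc, or a single crossing.

\begin{Lem}\label{lem:filtered}
Let $E$ be elementary, and let $M,M'$ be two collections of beads for $E$, in arbitrary positions. Every chain map $f\colon E\langle M\rangle\to E\langle M'\rangle$ of homological degree $0$ is homotopic to a filtered map. Each leading entry of that map is homotopic to the action of a decoration of $E\times[0,1]$.
\end{Lem}
\begin{proof}
The endomorphism complex of $C(E)$ has homology only in homological degree $0$, where it is spanned by decorations. If $E$ is crossingless, this is (F3). If $E$ is a crossing, then stacking with $E$ is an equivalence of homotopy categories by Reidemeister~II invariance. It takes two parallel strands to $E$ and decorations to decorations, so the assertion again follows from (F3).

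Suppose that the least $k$ with $f_k\ne0$ is negative. The lowest component of the equation $df=fd$ says that $f_k$ commutes with $d_0$. Its entries are thus chain maps from $C(E)$ to a nonzero homological shift of $C(E)$, and so are null-homotopic. Hence $f_k=d_0\xi+\xi d_0$ for some $\xi$ of homological degree $-1$ that raises the weight by $k$. Every component of $f-(d\xi+\xi d)$ raises the weight by at least $k+1$. After finitely many repetitions we reach a filtered map. Its leading entries are described by the first paragraph.
\end{proof}

\textbf{Step 2}: The two maps differ by a decoration.

Let $\Sigma^\circ=\Sigma\setminus\Int(S)=\Sigma'\setminus\Int(S')$. A decoration of $\Sigma^\circ$ determines decorations of both $\Sigma$ and $\Sigma'$.

\begin{Prop}\label{prop:decoration}
There is a homogeneous element $p\in A(\Sigma)$ of degree $2(N-1)h$ such that
\[
C(\Sigma';a)\simeq C(\Sigma;pa)\qquad\text{for all }a\in A(\Sigma^\circ).
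\]
\end{Prop}
\begin{proof}
Let $G\subset W$ be the graph formed by a spine of $S$ and the cores of the $1$-handles, prolonged through $S\times D^2$ to end on the spine. An ambient isotopy that preserves $\Sigma$ and is supported near $W$ shrinks $W$ into any prescribed neighborhood of $G$.

Put $\Sigma$ in general position for the projection $\RR^3\times[0,1]\to\RR^2\times[0,1]$, so that it is described by a movie. The Reidemeister and Morse moves occur at finitely many points of $\RR^2\times[0,1]$. Near every other point the movie is, up to planar isotopy, a constant elementary diagram. Perturb $G$, carrying $W$ along by an isotopy preserving $\Sigma$, so that
\begin{itemize}
\item $G$ meets each time slice in a finite set;
\item the projection of $G$ misses the points where the moves occur;
\item only finitely many points of $G$ project to crossings of the frames.
\end{itemize}
On each component of $\Sigma^\circ$, choose an interior basepoint whose projection misses that of $G$. The decoration $a$, which we may take to be a pure tensor, will be placed at these basepoints.

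At a given time, enclose the finitely many points in the projection of $G$ in disjoint small disks. For all nearby times, these disks contain the projection of $G$ in their interiors and miss the basepoints, and the movie in each of them is a constant elementary diagram. By compactness there are times $0=t_0<\dots<t_n=1$ and finite families $\mathcal U_1,\dots,\mathcal U_n$ of disjoint disks such that $\mathcal U_i$ has these properties throughout $[t_{i-1},t_i]$. Perturb the intermediate times so that each frame $D_i$ at time $t_i$ is a link diagram, none of whose crossings is in the projection of $G$. Around each point in the projection of $G$ at time $t_i$, choose a smaller disk that meets $D_i$ in a single arc or not at all. We take these \textit{bead disks} to be disjoint and to lie inside disks of both $\mathcal U_i$ and $\mathcal U_{i+1}$. There are none at $t_0$ or $t_n$.

Now shrink $W$ until it projects into the interiors of the disks of $\mathcal U_i$ during $[t_{i-1},t_i]$, and into the interiors of the bead disks at time $t_i$, for all $i$. Put $\Sigma'$ in general position by a small perturbation near $W$. Its frame at time $t_i$ is $D_i$ with a tangle inserted into each bead disk, and each of these tangles has two endpoints or none. By Lemma~\ref{lem:bead}, we may fix mutually inverse homotopy equivalences between the complexes of these tangles and a collection of beads $M^{(i)}$. Inserting the equivalences at each $t_i$, we obtain
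\[
C(\Sigma';a)\simeq f^{(n)}\circ\dots\circ f^{(1)},\qquad f^{(i)}\colon D_{i-1}\langle M^{(i-1)}\rangle\to D_i\langle M^{(i)}\rangle.
\]

Let $\Sigma_i$ be the part of $\Sigma$ over $[t_{i-1},t_i]$, and let $a_i$ be the part of $a$ placed on it. By (F1), $f^{(i)}$ is the planar composite of an outer map and one inner map for each disk of $\mathcal U_i$. Outside the disks the movies of $\Sigma$ and $\Sigma'$ coincide. So the outer map is the one that occurs in $C(\Sigma_i;a_i)$, and it involves no beads. Each inner map has the form considered in Lemma~\ref{lem:filtered} and does not depend on $a$, while the corresponding inner map for $\Sigma_i$ is the identity. Replace each inner map by a homotopic filtered map. Then $f^{(i)}$ is filtered, and each of its leading entries is homotopic to $C(\Sigma_i;qa_i)$ for some $q\in A(\Sigma_i)$ independent of $a$.

The source and target of $f^{(n)}\circ\dots\circ f^{(1)}$ have no beads, so both are concentrated in weight $0$. Therefore
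\[
f^{(n)}\circ\dots\circ f^{(1)}=\bigl(f^{(n)}\circ\dots\circ f^{(1)}\bigr)_0=f^{(n)}_0\circ\dots\circ f^{(1)}_0.
\]
Expanding the matrix product on the right gives a finite sum of composites of leading entries. Each term is homotopic to a map of the form
\[
C(\Sigma_n;q_na_n)\circ\dots\circ C(\Sigma_1;q_1a_1)\simeq C(\Sigma;q_n\cdots q_1a).
\]
Summing the products $q_n\cdots q_1$ gives an element $p\in A(\Sigma)$, independent of $a$, with $C(\Sigma';a)\simeq C(\Sigma;pa)$. Finally, take $a$ homogeneous and compare quantum degrees using (F1). The relation still holds when $p$ is replaced by its component of degree $(N-1)(\chi(\Sigma)-\chi(\Sigma'))=2(N-1)h$.
\end{proof}

\textbf{Step 3}: Identify the decoration.

We first recall the usual argument for stable equivalence of surfaces (see Baykur--Sunukjian \cite{BS}), carried out inside $W$.

\begin{Lem}\label{lem:stable}
After tubes are attached inside $W$, the surfaces $S$ and $S'$ become isotopic in $W$ rel boundary.
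\end{Lem}
\begin{proof}
Push $S$ rel boundary, along a radius of $D^2$ and avoiding the feet of the $1$-handles, to a surface $S_1\subset\partial W$. Its dual class $\beta\in H^1(\partial W\setminus\partial S)$ takes the value $1$ on each meridian. Since $W$ is a $4$-dimensional $1$-handlebody, $H^2(W)=0$ and the restriction $H^1(W)\to H^1(\partial W)$ is onto. By the first fact, the Thom class of $S'$ comes from a class $\alpha\in H^1(W\setminus S')$, which takes the value $1$ on each meridian. The restriction of $\alpha$ differs from $\beta$ by a class from $H^1(\partial W)$. By the second fact we can adjust $\alpha$ so that it restricts to $\beta$.

Represent $\alpha$ by a circle-valued map that is an angular coordinate near $S'$ and has $S_1$ as a regular fiber on $\partial W$. The closure of the corresponding fiber, made regular, is a compact oriented $3$-manifold $V\subset W$ bounded by $S_1\cup S'$. Discard its closed components. Every remaining component meets $\partial S$, because $S_1$ and $S'$ have no closed components. Hence $V$, as a cobordism rel boundary from $S_1$ to $S'$, can be built from $1$-handles followed by $2$-handles. Its middle level is obtained from each of $S_1$ and $S'$ by attaching tubes.
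\end{proof}

Extend scalars to the field $\KK=\Q(r_1,\dots,r_N)$, where $P(x)=\prod_i(x-r_i)$. Then $A\otimes_R\KK$ has a basis of orthogonal idempotents $u_1,\dots,u_N$, with
\begin{equation}\label{eq:idempotents}
xu_i=r_iu_i,\qquad\epsilon(u_i)=P'(r_i)^{-1},\qquad\omega\cdot(u_i\otimes u_i)=P'(r_i)\,u_i\otimes u_i.
\end{equation}
A \textit{state} is a function $c\colon\pi_0(\Sigma)\to\{1,\dots,N\}$. It determines an idempotent decoration $u_c$, and $pu_c=p(c)u_c$ for a scalar $p(c)\in\KK$. Since $A(\Sigma)$ is free over $R$, these scalars determine $p$. The next lemma is a form of the nonvanishing theorem for Lee-type cobordism maps; compare \cite{Ras10} and \cite[Theorem~A]{MWW24}.

\begin{Lem}\label{lem:nonzero}
For every state $c$, the class of $C(\Sigma;u_c)(1)$ in the homology of $C(L_1)\otimes_R\KK$ is nonzero.
\end{Lem}
\begin{proof}
For a frame of the movie, let $z$ be the homology class given by the part of $\Sigma$ before that frame, with each component decorated by the idempotent that $c$ prescribes. Initially $z=1$. We check that $z$ stays nonzero. A Reidemeister move acts by an isomorphism. A birth takes $z$ to $z\otimes u_i$. Just before a death, $z$ is fixed by some $u_i$ acting on the small circle, so $z=z'\otimes u_i$, and its image is $\epsilon(u_i)z'\ne0$. A saddle followed by its reverse attaches a tube whose feet carry the same idempotent $u_i$. By \eqref{eq:tube} and \eqref{eq:idempotents}, this composite takes $z$ to $P'(r_i)z\ne0$, so the saddle does not kill $z$.
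\end{proof}

By Lemma~\ref{lem:stable}, attaching $m$ tubes to $\Sigma$ and $m'$ tubes to $\Sigma'$, all inside $W$, gives the same cobordism $\Sigma''$ up to isotopy in $W$. Comparing Euler characteristics shows that $m-m'=h$. Let $c$ be a state that takes a single value $i$ on all components of $\Sigma$ meeting $W$. Let $a$ be the idempotent decoration of $\Sigma^\circ$ given by restricting $c$; its image on $\Sigma$ is $u_c$. Every component of $S$ or $S'$ meets $\partial S$. Hence $a$ places $u_i$ on every component of $\Sigma$ or $\Sigma'$ that meets $W$, and each tube multiplies the decorated map by $P'(r_i)$. Using Proposition~\ref{prop:decoration}, extended $\KK$-linearly, we find
\[
P'(r_i)^mC(\Sigma;u_c)\simeq C(\Sigma'';a)\simeq P'(r_i)^{m'}C(\Sigma';a)\simeq P'(r_i)^{m'}p(c)\,C(\Sigma;u_c).
\]
Lemma~\ref{lem:nonzero} now gives
\begin{equation}\label{eq:value}
p(c)=P'(r_i)^h.
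\end{equation}

A constant state always satisfies our condition on $c$, so $p\ne0$. The ring $A(\Sigma)$ is nonnegatively graded, and so $h\ge0$. Its part of degree $0$ is $\Z$. Thus if $h=0$, then $p$ is an integer, and \eqref{eq:value} forces $p=1$. If $S$ lies in a single component of $\Sigma$, then \eqref{eq:value} holds for every state, so $p$ is $P'(x)^h$ placed on that component. Both are identities in $A(\Sigma)$ itself. Proposition~\ref{prop:decoration} with $a=1$, together with \eqref{eq:tube}, therefore gives both parts of Theorem~\ref{thm:main} over $R$.\qed

\section{Comparison with annulus replacements}\label{sec:example}
We use Alexander modules to show that graph replacements relate more surfaces than annulus replacements do. Let $\Sigma\subset B^4$ have three components, each with nonempty boundary. Then $H_1(B^4\setminus\Sigma)\cong\Z^3$ is generated by meridians $t,s_1,s_2$. Put $\Lambda=\Z[t^{\pm1},s_1^{\pm1},s_2^{\pm1}]$, and let $\Delta(\Sigma)\in\Lambda\setminus\{0\}$ be the order of the torsion submodule of $H_1(B^4\setminus\Sigma;\Lambda)$, which is defined up to units.

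Consider a replacement with $W=S\times D^2$ and with $S$ and $S'$ connected, and put $Y=W\setminus S'$. Since $H_2(W)=0$, the group $H_1(Y)$ is an extension of $H_1(S)$ by the infinite cyclic group generated by a meridian. So the inclusion $S\times\partial D^2\subset Y$ is an isomorphism on $H_1$. The angular coordinate on $S\times\partial D^2$ therefore extends over $Y$, and together with the projection to $S$ it gives a retraction $Y\to S\times\partial D^2$. Up to homotopy, $B^4\setminus\Sigma'$ is obtained from the exterior of $\Sigma$ by gluing on $Y$ along $S\times\partial D^2$. The retraction then yields a splitting
\begin{equation}\label{eq:split}
H_1(B^4\setminus\Sigma';\Lambda)\cong H_1(B^4\setminus\Sigma;\Lambda)\oplus Q,\qquad Q=H_1(Y,S\times\partial D^2;\Lambda).
\end{equation}

If $S$ is an annulus, then $H_1(Y)\cong\Z^2$ maps into a rank-$2$ direct summand $H\subset\Z^3$, and $Q$ is extended from a module over $\Z[H]$. In that case $\Delta(\Sigma')/\Delta(\Sigma)$ lies in $\Z[H]$ up to a unit, so each of its factors has a Newton polytope of dimension at most $2$. Consequently, if $\delta\in\Lambda$ is irreducible and has a $3$-dimensional Newton polytope, its multiplicity in $\Delta(\Sigma)$ is unchanged by local annulus replacements and their inverses.

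\begin{Ex}\label{ex:new}
Take a flat disk with two holes $F\subset S^3$, and a two-component unlink in its complement with one component passing once through each hole. Form $\Sigma$ by pushing $F$ slightly into $B^4$ and capping the unlink with disjoint disks deeper in $B^4$. Let $t$ be the meridian of $F$, and let $S$ be $F$ minus a collar. Then $\pi_1(S\times\partial D^2)=\langle s_1,s_2\rangle\times\langle t\rangle$, where the loops $s_1,s_2$ around the holes are homologous to the meridians of the disks.

Add to $S$ a small unknotted sphere in $W\setminus S$, with meridian $y$. The fundamental group of the complement in $W$ becomes $\pi_1(S\times\partial D^2)*\langle y\rangle$. Joining the sphere to $S$ by a tube imposes one relation $y=wtw^{-1}$, where the word $w$ records the path of the tube and can be chosen freely. The resulting surface $S'$ defines a local graph replacement of genus $0$. Choose
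\[
w=(yt^{-1})(s_1yt^{-1}s_1^{-1})(s_2yt^{-1}s_2^{-1}).
\]
The Fox derivative $\partial w/\partial y$ maps to $1+s_1+s_2\in\Lambda$. Differentiating the relator $ywt^{-1}w^{-1}$ with respect to $y$ gives $Q\cong\Lambda/(\delta)$, where
\[
\delta=1+(t-1)(1+s_1+s_2)=t+(t-1)(s_1+s_2).
\]
This polynomial is linear in $s_1$ with coprime coefficients, so it is irreducible. It contains the monomials $t,s_1,s_2,ts_1$, so its Newton polytope is $3$-dimensional. By \eqref{eq:split}, $\Delta(\Sigma')=\delta\,\Delta(\Sigma)$. Hence no sequence of isotopies rel boundary, local annulus replacements and their inverses takes $\Sigma$ to $\Sigma'$.
\end{Ex}

\section{Generalizations}\label{sec:generalization}
We close with two extensions of Theorem~\ref{thm:main}.

The first concerns surfaces in a compact, connected, oriented $4$-manifold $X$. Let $\Sigma,\Sigma'\subset X$ be framed oriented surfaces with boundary $L$, related by a local graph replacement of genus $0$, with framings that agree outside $W$. Suppose that every loop in $W$ is null-homotopic in $X$. Then $\Sigma$ and $\Sigma'$ represent the same class in the $\gl_N$ skein lasagna module of $(X,L)$ \cite{MWW22}, and in its equivariant and deformed versions \cite{MWW24}. Indeed, homotopic embeddings of a graph in a $4$-manifold are isotopic, so $W$ lies in the interior of a $4$-ball $B$, whose boundary we may take transverse to $\Sigma$. By the defining relation of the skein lasagna module, the class of $\Sigma$ depends on $\Sigma\cap B$ only through the element that it induces in the link homology of $\Sigma\cap\partial B$. Theorem~\ref{thm:main} shows that this element does not change. The case of annuli, with $N=2$ and $X$ simply connected, is in \cite[Section~4]{RZ}. The hypothesis on loops cannot be dropped, since \cite[Example~4]{RZ} exhibits two annuli in $X=S^1\times B^3$ with different classes.

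The second concerns the colored theory of \cite{ETW}, in which components are labeled by exterior powers. Parts (1) and (2) of Theorem~\ref{thm:main} hold there whenever all components of $\Sigma$ and $\Sigma'$ that meet $W$ carry the same label. On a component labeled $k$, replace $A$ by $A_k=H^*_{GL_N}(\mathrm{Gr}(k,N))$, the number $N-1$ by $k(N-k)$, and $P'(x)$ by the handle element of $A_k$. This Frobenius algebra is free over $R$ and nonnegatively graded, with $\Z$ in degree $0$. Over $\KK$ it is a product of copies of $\KK$, so its handle element becomes invertible. With these changes (F1), (F3) and (F4) remain true \cite{ETW,RoWe}. Property (F2) was used only in Lemma~\ref{lem:bead}, and Step~2 needs only the following weaker form of that lemma.

\begin{Lem}
If $T$ is a colored tangle diagram with two endpoints or none, then $C(T)$ is a homotopy retract of a bead, whose arcs carry the label of the endpoints.
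\end{Lem}
\begin{proof}
The homotopy retracts of beads form a class closed under shifts, cones and retracts. We use the categorified digon, associativity and square-switch relations, and the invariance of the complex, up to shifts, when a web vertex slides past a strand \cite{QR,RW}. Let $\Theta_j$ be the web that merges $j$ strands labeled $1$ into one edge and splits them again.

By the digon relation, $C(T)$ is a summand of the complex obtained by splitting a short segment of each component into strands labeled $1$. Slide the new vertices along the components. This produces a cable of $T$ labeled $1$, with a web $\Theta_j$ inserted on each closed component of label $j$, and with a split and a merge at the two ends of the open component, if there is one. For $j\ge3$, the square-switch relation shows that $\Theta_j$ is a summand of $(\Theta_{j-1}\otimes\id)(\id\otimes\Theta_2)(\Theta_{j-1}\otimes\id)$. By induction, $\Theta_j$ is a summand of a product of thick-edge webs $\Theta_2$. By (F2), a thick edge is homotopy equivalent to a shifted cone of a map between a crossing and its smoothing.

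It therefore suffices to treat an uncolored tangle placed between the split and the merge. The induction in Lemma~\ref{lem:bead} reduces this tangle to a braid. By the associativity and digon relations, every resolution of a braid between a split and a merge is a direct sum of copies of the labeled arc, or is the empty web if there are no endpoints.
\end{proof}

Ren and Zhan also show that local annulus replacements preserve the Khovanov maps of all parallel cables of a surface \cite[Section~4]{RZ}. Our argument uses that a bead has at most two endpoints, and we do not obtain the analogous statement for cables here.

\end{document}
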